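\documentclass[runningheads]{llncs}
\usepackage{times,amsmath,amssymb,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Morphing Graph Drawings on Hyperbolic Surfaces\\ with a Polynomial Number of Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Two equivalent straight-line drawings of a graph in the plane, or on a flat
torus, can be morphed into each other with a linear number of steps, in each of
which every vertex travels along a line. On a closed hyperbolic surface a
continuous morph is known to exist. To our knowledge, however, the number of
steps has not been bounded by any function of the size of the graph.

We prove that any two isotopic geodesic drawings of a cellularly embedded graph
with $m$ edges on a closed orientable hyperbolic surface are joined by a
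crossing-free morph with $O(m^3)$ steps, in each of which every vertex travels
along a geodesic. The constant is absolute: it does not depend on the genus, on
the metric, or on the drawings.
\end{abstract}

\section{Introduction}\label{se:intro}

A \emph{morph} deforms one drawing of a graph into another without ever creating
a crossing. Cairns~\cite{cairns} proved that morphs exist between straight-line
drawings of a plane triangulation, and Thomassen~\cite{thomassen} extended this
to all plane graphs. Their morphs may consist of exponentially many
\emph{steps}, where in one step every vertex travels along a line. Alamdari
\emph{et al.}~\cite{soda} gave the first polynomial bound, $O(n^4)$ for a plane
graph with $n$ vertices. Angelini, Frati, Patrignani, and Roselli~\cite{afpr}
lowered it to $O(n^2)$, and the right bound turned out to be
$\Theta(n)$~\cite{icalp,sicomp}.

Attention then moved to surfaces, where edges and trajectories are geodesics.
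Chambers, Erickson, Lin, and Parsa~\cite{torus} showed that $O(n)$ steps suffice
on a flat torus; see also Erickson and Lin~\cite{el}. For higher genus, Luo, Wu,
and Zhu~\cite{lwz} extended the spring theorems of Tutte~\cite{tutte} and Colin
de Verdi\`ere~\cite{cdv} to non-symmetric weights. Interpolating the weights, as
Floater and Gotsman~\cite{fg} do in the plane, then gives a continuous morph;
see also the recent paper of Luo and Luo~\cite{ll} on morphs in this setting.
The trajectories obtained by interpolation are curved. They can be approximated
by finitely many steps, but the number of steps obtained in this way depends on
how close the drawings come to being degenerate.

The known bounds rest on two facts that fail on a hyperbolic surface. First, all
vertices can be moved in a common direction, which makes the constraints linear.
Second, some vertex has degree at most six. On a hyperbolic surface there is no
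common direction, and all degrees may be large. We show that a polynomial number
of steps suffices nevertheless.

Our steps are linear in homogeneous coordinates. Thus every vertex travels
monotonically along a geodesic, though in general not at constant speed. The
constants in the following theorems are absolute.

\begin{theorem}\label{th:tri}
Any two isotopic geodesic triangulations with $n$ vertices of a closed
orientable hyperbolic surface of genus $g$ are joined by a morph with
$O(n(n+g)^2)$ steps.
\end{theorem}

\begin{theorem}\label{th:general}
Any two isotopic crossing-free geodesic drawings of a cellularly embedded graph
with $m$ edges on a closed orientable hyperbolic surface are joined by a morph
with $O(m^3)$ steps.
\end{theorem}

As in~\cite{cairns,soda,afpr}, we first construct a \emph{pseudo-morph}, in
which edges may be contracted, and then turn it into a morph. To find an edge to
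contract, we do not look for a vertex of low degree. We move each vertex until it
lies between two of its neighbors, as in the T-graphs of Kenyon and
Sheffield~\cite{ks}. Each vertex then depends on only two others, and counting
yields a vertex on which at most one other depends. That vertex can be contracted.

Section~\ref{se:prelim} fixes the terminology. Section~\ref{se:collapse} shows
how to contract an edge, and Section~\ref{se:small} treats triangulations with
one or two vertices. Section~\ref{se:lift} converts pseudo-morphs into morphs.
Section~\ref{se:main} proves the two theorems, and Section~\ref{se:concl} lists
open problems.

\section{Preliminaries}\label{se:prelim}

\textbf{Hyperbolic surfaces.} Let $C\subset\R^3$ be the open cone
$x_0>\sqrt{x_1^2+x_2^2}$. The points of $\HH$ are the rays in $C$, the ideal
points are the rays in $\partial C$, and convex hulls are positive spans. We
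write $p\le q$ if $q-p\in\overline C$. The hyperbolic metric is the Hilbert
metric of $C$, so $p\le q\le\lambda p$ implies
$\mathrm{dist}(p,q)\le\frac12\log\lambda$. The distance from a line is convex
along geodesics, and strictly convex where it is positive.

Our surface is $S=\HH/\Pi$, where the group $\Pi$ acts linearly on $\R^3$. Each
$\gamma\ne1$ in $\Pi$ translates along an \emph{axis}. If $p$ is off the axis,
the points $\gamma^kp$ form a strictly convex chain, and the bisector of its
angle at $p$ meets the axis perpendicularly. The axes associated with distinct
lifts of a simple non-contractible closed curve are disjoint.

\textbf{Maps, drawings, and morphs.} A \emph{map} $M$ is a graph embedded in $S$
so that all faces are discs. Loops and multiple edges are allowed. We denote by
$\wt M$ its lift to $\HH$, and call the vertices $\gamma v$ of $\wt M$ the
\emph{copies} of $v$. Neighbors are always taken in $\wt M$, and whatever is done
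to a vertex is done to all its copies. A map is a \emph{triangulation} if its
faces are triangles and $\wt M$ is a simple graph. It then has $3n+6g-6$ edges.

A \emph{placement} assigns a vector $p_y\in C$ to each vertex $y$ of $\wt M$, with
$p_{\gamma y}=\gamma p_y$. It is a \emph{drawing} if joining neighbors by geodesic
segments gives an embedding equivariantly isotopic to $\wt M$. Isotopic geodesic
drawings on $S$ thus become drawings of one map. A drawing is \emph{convex} if
all its angles are smaller than $\pi$. A \emph{step} is a family
$(1-t)P+tP'$, $0\le t\le1$, consisting of drawings. A \emph{morph} is a sequence
of steps. The vectors may be rescaled between steps, since this moves no point.

For a face $f=xyz$ of a triangulation put $A_f=\det(p_x,p_y,p_z)$. A moving
drawing remains a drawing as long as all $A_f$ stay positive.

\textbf{Contractions.} Let $e$ be a non-loop edge of a triangulation $M$. The map
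$M/e$ is obtained by contracting $e$ and replacing each of the two resulting
digons by an edge. We call $e$ \emph{contractible} if $M/e$ is a triangulation.
To \emph{collapse} $e$ in $k$ steps is to reach, with $k$ steps, drawings of $M$
arbitrarily close to some drawing of $M/e$. We need three elementary facts.
\begin{description}
\item[(T1)] \emph{In a triangulation there are at least two edge ends on each
side of a loop, so a vertex with a loop has degree at least six.} With no end
there would be an infinite face in $\wt M$. With a single end, leading to $y$,
we would have $\gamma y=y$.
\item[(T2)] \emph{If all degrees are at least six, every non-loop edge is
contractible.} Otherwise a cycle of length at most four in $\wt M$ encloses a
vertex. Take an innermost one. Euler's formula for its disc reads
$\sum_{\rm inner}(6-\deg)+\sum_{\rm boundary}(4-\deg)=6$, but the left side is at
most four.
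\item[(T3)] \emph{In the lift of any map, a cycle of length at most two encloses no
copy of its own vertices.} Otherwise some $\gamma\ne1$ maps its disc into itself.
In particular, every non-loop edge of a two-vertex triangulation is contractible.
\end{description}

\textbf{Balanced vertices.} \emph{Weights} are $\Pi$-invariant numbers
$w_{yz}\ge0$ on directed edges. They define the equations
\begin{equation}\label{eq:bal}
p_y=\textstyle\sum_z w_{yz}\,p_z .
\end{equation}
The \emph{support} of $y$ is the set of its outgoing edges of positive weight. A
vertex is \emph{balanced} if it satisfies \eqref{eq:bal} for some strictly
positive weights. It is \emph{surrounded} if it lies in the interior of the convex
hull of its neighbors. Surrounded vertices are balanced. We use the following
result.

\medskip\noindent\textbf{Embedding Theorem} (Luo, Wu, and Zhu~\cite{lwz}).
\emph{A placement of a triangulation in which every vertex is balanced is a
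drawing.}\medskip

\noindent
It is proved in~\cite{lwz} for simplicial triangulations. Ours become simplicial
in a finite cover of $S$, since $\Pi$ is residually finite.

We shall \emph{drive} a few vertices and let \eqref{eq:bal} \emph{drag} the
others. To \emph{send} $v$ toward an ideal point $\xi$ is to replace $p_v$ by
$p_v+t\xi$ with $t\ge0$. Part~(b) below is Birkhoff's principle that positive
maps do not expand the Hilbert metric~\cite{birkhoff}.

\begin{lemma}\label{le:drag}
Let a placement satisfy \eqref{eq:bal} outside a set $U$ of vertices, and suppose
that every vertex reaches $U$ along support edges.
\begin{enumerate}
\item[(a)] For all positions of $U$, the equations outside $U$ have a unique
solution. It is $p_y=\sum_\omega w(\omega)\,p_{{\rm end}(\omega)}$, where $\omega$
ranges over the walks from $y$ stopped on reaching $U$, and $w(\omega)$ is the
product of their weights. This remains true for all nearby weights, and the
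solution is rational in them.
\item[(b)] If one vertex $v\in U$ is sent toward $\xi$, no vertex is displaced
farther than $v$. If two edges $va,vb$ form obtuse angles with the direction of
motion, $v$ never lies on the segment $ab$. If $v$ starts strictly between $a$
and $b$ and is sent a short way perpendicularly to one side, it ends strictly on
that side of the new line $ab$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For the given placement, the partial sums are bounded by $p_y$ in the order
$\le$. The norms of $\gamma$ and $\gamma p$ are comparable for a fixed $p\in C$,
and every walk can be extended to $U$. So the Neumann series of the system
converges absolutely, which is an open condition.

(b) If $v$ has moved by a distance $d$, then $p_v\le p_v+t\xi\le e^{2d}p_v$. By~(a)
the same inequalities hold at every vertex, so none has moved by more than $d$.
For the second claim, take the half-plane behind the initial position of $v$. Its
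distance from $v$ is now $d$, while its distance from $a$, from $b$, and hence
from each point of $ab$ is smaller. For the third claim, use the strict convexity
of the distance from the old line $ab$. \qed
\end{proof}

\begin{lemma}\label{le:taut}
Let a placement of a triangulation $M$ draw a subgraph $H$ without crossings, in
the correct isotopy class, and with convex complementary regions. Suppose that no
edge outside $\wt H$ joins two vertices of a straight side of such a region, and
that all vertices outside $H$ are balanced. Then the placement is a drawing.
\end{lemma}
\begin{proof}
By Lemma~\ref{le:drag}(a), each vertex outside $H$ lies in the closure of its
region. Fix a side of a region, and consider the faces of $\wt M$ in this region
whose three vertices lie on this side. If an edge of such a face is not in
$\wt H$, it has a balanced endpoint, all of whose neighbors lie on the side. So
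this set of faces is closed under crossing edges outside $\wt H$, and it must be
empty. Hence every angle $\pi$ of $H$ contains an edge in its interior. The
vertices of $H$ are therefore surrounded, and the Embedding Theorem applies. \qed
\end{proof}

A cycle drawn along a closed geodesic is \emph{taut} if its lifts have no chords.
By planarity a chord spans at most one period of the lift. So every such cycle
can be made taut by shortcuts, and a loop is always taut.

\section{Collapsing an Edge in $\mathbf{O(n)}$ Steps}\label{se:collapse}

This section is devoted to the following theorem.

\begin{theorem}\label{th:collapse}
From any drawing of a triangulation with $n\ge2$ vertices and minimum degree at
least four, some contractible edge can be collapsed in $O(n)$ steps.
\end{theorem}

The proof passes through degenerate drawings, so we first explain how to work
with them. Throughout the section, $M$ is a triangulation.

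\subsection{Degenerate Drawings}

Call a vertex satisfying \eqref{eq:bal} \emph{glued}, \emph{flat}, or \emph{full}
if its support neighbors span a subspace of dimension $1$, $2$, or $3$,
respectively. A flat vertex $y$ lies on a line with these neighbors. Let $n_y$ be
the unit Lorentzian normal of that line.

\begin{lemma}\label{le:perturb}
Let a placement satisfy \eqref{eq:bal} outside a set $U$, whose members count as
full. Suppose that every glued vertex reaches a non-glued one along support edges.
Prescribe small displacements of the full vertices, small displacements of the
flat vertices along their lines, and small \emph{offsets} $c_y$ for the flat
vertices. There are a nearby placement and nearby weights with the same supports,
depending smoothly on these data, that satisfy \eqref{eq:bal} outside $U$ with
$c_yn_y$ added to the right side at each flat $y$.

If the only nonzero datum is the displacement of one vertex $z$, then to first
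order every other non-glued vertex of $M$ moves strictly less than $z$.
\end{lemma}
\begin{proof}
Scale all vectors to unit Lorentzian length. Then
$\sum_zw_{yz}\cosh\mathrm{dist}(y,z)=1$. So the weights sum to $1$ at a glued
vertex and to less than $1$ at a flat one. Keep the weights of the glued vertices.
Their displacements are then averages of those of non-glued vertices.

At a flat vertex, take as unknowns its displacement $h_y$ along $n_y$ and the
weights of two neighbors spanning its line. The $n_y$-components of the linearized
equations have the form $h=Bh+\text{data}$ with $\|B\|_\infty<1$. The remaining
components determine the two weights. Full vertices simply adjust their weights.
The implicit function theorem now applies. For the last claim, a flat vertex other
than $z$ moves only along its normal, and by less than the largest
displacement. \qed
\end{proof}

A \emph{weak drawing} is a limit of drawings. A placement is \emph{regular} if no
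edge has length zero. In a regular weak drawing, each degenerate face has angles
$\pi,0,0$. We call the vertex with the angle $\pi$ its \emph{middle}.

\begin{lemma}\label{le:euler}
In a regular weak drawing, every nonempty set $D$ of degenerate faces contains a
face whose middle is incident to a face outside $D$.
\end{lemma}
\begin{proof}
Suppose not. Glue the faces of $D$ along their common edges, and take a component,
with $f$ faces and $b$ boundary edges. Its inner vertices are exactly the middles,
and each is the middle of two faces. Its Euler characteristic is therefore
$(f/2+b)-(3f+b)/2+f=b/2$. As $\chi(S)<0$, we have $b>0$, so the component is a disc
with two boundary edges. Since $\wt M$ is simple, these are the same edge, and they
would have been glued. \qed
\end{proof}

\begin{lemma}\label{le:local}
Let $P$ be a weak drawing. Suppose that some vector $V$ satisfies $dA_f(V)>0$ for
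all degenerate faces $f$. Then any two drawings sufficiently close to $P$ are
joined by two steps. Such a vector exists if $P$ is regular.
\end{lemma}
\begin{proof}
Fix a small $\eta>0$. On the segment from a drawing very close to $P$ to
$P+\eta V$, the quantities $A_f$ of the degenerate faces increase, and the others
stay positive. This proves the first claim.

Let $P$ be regular. Put the vertices with no angle $\pi$ in $U$. A vertex with two
such angles is balanced, and we give it positive weights on all its edges. A vertex
with exactly one is given the two sides of that angle as its support, and an offset
$\eps$ away from the angle. In the placement of Lemma~\ref{le:perturb} all vertices
are balanced, so it is a drawing. Its derivative $V$ at $\eps=0$ thus satisfies
$dA_f(V)\ge0$ for all degenerate $f$.

Let $D$ be the set of degenerate faces for which equality holds, and let $y$ be the
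middle of one of them. Because of the offsets, $y$ has two angles $\pi$. To first
order in $\eps$, its neighbors lie in a closed half-plane through $y$. Since all its
weights are positive, they lie on the boundary line to first order. So all faces at
$y$ are in $D$. By Lemma~\ref{le:euler}, $D$ is empty. \qed
\end{proof}

We say that we \emph{pass} from a regular weak drawing $P$ to another one $P'$ in $k$
steps if drawings arbitrarily close to $P$ and $P'$ are joined by $k$ steps. By
Lemma~\ref{le:local}, passages can be concatenated at a cost of two steps each.

A \emph{configuration} is a regular placement with weights satisfying
\eqref{eq:bal} everywhere, such that the digraph of support edges on $M$ has a
single sink strong component $Z$. Every configuration has an \emph{anchor} in $Z$,
of one of two kinds.
\begin{itemize}
\item If $Z$ has a full vertex, that vertex is the anchor. Otherwise, suppose that
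some support edge $yz$ in $Z$ has $y$ off the line of $z$. Then $z$ is the anchor.
An arbitrarily small offset toward $y$ makes it surrounded by its neighbors in $Z$.
\item In the remaining case, the support edges reachable from a vertex of $Z$ lie on
one line. Following them in one direction gives a cycle drawn along a closed
geodesic. We make it taut and take it as the anchor.
\end{itemize}
To \emph{open} a configuration, apply the offset if there is one, hold the anchor
fixed, and replace all zero weights by tiny positive ones. The result is a drawing,
by the Embedding Theorem or by Lemma~\ref{le:taut}. Thus configurations are regular
weak drawings.

Motions can be opened in the same way. Drive a vertex $v$ along a segment of $C$,
keeping $Z$ fixed if $v\notin Z$, and drag the other vertices. If $v$ is surrounded
throughout, then opening turns this motion into a step. The anchor is not needed if
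$v\in Z$.

\subsection{Step 1: Place a Vertex Between Two Neighbors}

We can make a vertex depend on just two neighbors. One of the two can be prescribed,
but we have no control over the other.

\begin{lemma}\label{le:pivot}
In a configuration, let $v$ lie in the convex hull of its neighbors $a,b,u$. Suppose
that $v\in Z$, or that $u$ reaches $Z$ along support edges avoiding all copies of
$v$. In $O(1)$ steps we can pass to a configuration in which the support of $v$ is
$\{va,vu\}$ or $\{vb,vu\}$, and all other supports are unchanged.
\end{lemma}
\begin{proof}
The hypothesis ensures that the new supports have a single sink component. If $v$
lies on $au$ or $bu$, we only change its weights. Otherwise we drive $v$, keeping $Z$
fixed if $v\notin Z$. If $v$ lies on $ab$, an arbitrarily small move takes it into the
interior of the triangle $abu$, by Lemma~\ref{le:drag}(b).

Now send $v$ toward a point $\xi$ chosen so that $va$ and $vb$ form obtuse angles with
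the motion. This is an open condition. We may therefore choose $\xi$, the initial
vector $p_v$, and the positive weights of the dragged vertices generically.

\emph{The vertex $v$ reaches the boundary of the moving triangle.} In the formula of
Lemma~\ref{le:drag}(a) for a neighbor $z$, omit the walks that end at this very copy
of $v$. The remaining vector is seen from $v$ in the same direction as $z$. As a point,
it is constant or it tends to a positive combination of vectors $\gamma\xi$ with
$\gamma\ne1$. Since $\xi$ is generic, the limit is not $\xi$. So $v$, which tends to
$\xi$, cannot remain in the convex hull of these three points.

Stop when $v$ first ceases to be interior to the triangle. By
Lemma~\ref{le:drag}(b), it is not on $ab$. Say it is on $au$. Every shorter portion of
the motion can be opened, so it remains to prove the following claim.

\emph{The final placement is regular.} Consider the parameter space formed by $p_v$
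and the positive weights of the dragged vertices. We show that the non-regular
placements with $v$ on $au$ form a semialgebraic set of codimension at least two. A
generic ray avoids such a set. We may fix the set of edges of length zero.

Call a component of these edges in $\wt M$ a \emph{cluster}. It contains at most one
copy of each vertex, and it contains the support neighbors of its glued vertices. We
never count $v$ as glued. A cluster with an edge has at least two non-glued vertices,
and they are not all kept fixed. For otherwise the equations of its glued vertices
would have made it a single point in the original configuration as well.

Suppose first that $v$ is strictly between $a$ and $u$. Regard $v$ as flat, and apply
Lemma~\ref{le:perturb} with the fixed vertices in $U$. An offset of $v$ changes
$\det(p_v,p_a,p_u)$ to first order. Displacing a non-glued, non-fixed vertex of the
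cluster keeps this determinant zero, and it splits the cluster to first order. So we
have two independent conditions.

Suppose next that $v$ coincides with $z\in\{a,u\}$. Put $v$ in $U$ too, and displace it
in an arbitrary direction. The displacement of $z$ is an average of those of the
non-glued vertices it first reaches. These are not just $v$, again because the original
configuration is regular. So $z$ moves strictly less than $v$, and the coincidence
imposes two independent conditions. \qed
\end{proof}

We refer to this operation as \emph{entering} the edge $vu$ at $v$.

\subsection{Step 2: Contract a Vertex with at Most One Dependent}

\begin{lemma}\label{le:final}
Consider a configuration whose anchor is a vertex or a loop, and a contractible edge
$e=vu$. Suppose that
\begin{enumerate}
\item[(i)] no support edge leads from another vertex of $M$ to $v$, except possibly the
reverse of $e$; and
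\item[(ii)] the support of $v$ consists of two non-loop edges, or of $e$ and one end of
a loop.
\end{enumerate}
Then $e$ can be collapsed in $O(1)$ steps.
\end{lemma}
\begin{proof}
We first arrange that $v$ has a neighbor $c$ off its line $\ell$. Suppose that all faces
at $v$ are degenerate. By Lemma~\ref{le:euler}, some middle $y$ is incident to a
non-degenerate face, and this face contains no copy of $v$. The vertex $y$ is flat. Offset
it toward a vertex of this face that is off its line, and add that edge to its support.
This makes $y$ full and preserves the hypotheses. After finitely many such arbitrarily
small changes, $c$ exists.

Now introduce a \emph{ghost} vector $q$, equal or close to $p_v$. In the equation of $u$,
replace the term $p_v$ belonging to $e$ by $q$. Keep $Z$ fixed if $v\notin Z$, drag the
other vertices, and put
\[ p_v=p_u+s\,q ,\qquad 0\le s\le L .\]
By~(i), only $v$ depends on $s$. For $s=L$ large we are close to the given placement, and
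for $s=0$ the edge $e$ is contracted. We shall lower $s$ from $L$ to $0$, changing $q$ at
$O(1)$ pauses, while the following holds:
\begin{itemize}
\item[$(*)$] $-q$ and the neighbors of $v$ other than $u$ positively span
$\R^3/\langle p_v\rangle$.
\end{itemize}

This is enough. Open the motion, still using $q$ in the equation of $u$. Condition $(*)$
survives by compactness. Each piece of the motion is linear in time, because the solution
is linear in $(q,sq)$. For $s>0$, the vector $-q$ points from $v$ to $u$, so $v$ is
surrounded. Substituting $q=(p_v-p_u)/s$ shows that $u$ is balanced, unless it is the anchor.
So we have $O(1)$ steps.

At $s=0$ we obtain a placement of $M/e$. If $u$ is not the anchor, then modulo $p_u$ the
vector $-q$ is a positive combination of its other neighbors. By $(*)$, the merged vertex is
then surrounded. The Embedding Theorem or Lemma~\ref{le:taut} shows in all cases that we have
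a drawing of $M/e$.

We verify $(*)$ in four cases. We write $v$ for the initial position and $v'$ for the moving one.
\begin{description}
\item[Case 1] (the support neighbors $a,b$ are not copies of $v$, and $u\notin\ell$).
Take for $q$ the initial $p_v$. Then $v'$ travels from the side $ab$ of the fixed triangle $abu$
to its apex, and $-q,a,b$ positively span.

\item[Case 2] (the same, but $u\in\ell$).
Say $v$ is between $a$ and $u$. Obtain $q$ by sending $v$ a short way perpendicularly to $\ell$.
By Lemma~\ref{le:drag}(b), $q$ is strictly on that side of the new line $au$. Thus $(*)$ holds as
long as $v'$ has a neighbor strictly on the same side of $\ell$, for then $q$ is inside the
triangle formed by $a$, $u$, and that neighbor. If $c$ is not a copy of $v$, it serves throughout.

Otherwise $c=\gamma v$, and $\ell$ is not the axis of $\gamma$. For $v'\in\ell$, the points
$\gamma v'$ and $\gamma^{-1}v'$ are then never both on $\ell$, and each changes side at most once as
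$s$ decreases. So we need to change sides only $O(1)$ times, and we can do so when these two points
are on opposite sides. At such a moment $(*)$ holds for every nearby $q$, and we pause to move $q$
across $\ell$.

\item[Case 3] ($v$ is between $u$ and $\gamma v$, and $\ell$ is not the axis of $\gamma$).
Take for $q$ the initial $p_v$. The point $v'$ lies on the extension of the side $(\gamma v,v)$ of
the strictly convex chain $(\gamma^kv)$. Hence $\gamma v'$ and $\gamma^{-1}v'$ are strictly on
opposite sides of $\ell$. The segment between them meets $\ell$ closer to the axis than $v'$. The
distance from the axis increases along $\ell$ beyond $v$, so the meeting point is on the ray from
$v'$ through $v$. This is $(*)$.

\item[Case 4] (the same, but $\ell$ is the axis).
The neighbor $c$ is fixed, or it moves along a translate of $\ell$ disjoint from $\ell$. So it stays
on one side of $\ell$, say above. Take $q$ slightly above $\ell$. If $u$ is then strictly above
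$\ell$, so is $v'$, which is surrounded by $\gamma v'$, $\gamma^{-1}v'$, and $c$. Otherwise the signed
height above $\ell$ increases along the line from $u$ to $q$. The point $\gamma v'$ has the same height
as $v'$ and lies farther on, so it is below that line. Hence $-q,\gamma v',c$ positively span. \qed
\end{description}
\end{proof}

\subsection{Step 3: Find Such a Vertex}

We now prove Theorem~\ref{th:collapse}. By Lemma~\ref{le:drag}(b), applied with all vertices in $U$, no
three given vertices of $\wt M$ are collinear in a generic drawing.

Suppose that some vertex $v$ has degree four or five. By (T1) it has no loop. After a perturbation, the
polygon of its neighbors can be triangulated by a fan from one corner $u$. Moving $v$ alone to $u$
collapses $vu$. So assume that all degrees are at least six. By (T2), every non-loop edge is contractible.

The given drawing, with positive weights, is a configuration. Process the vertices one at a time. If
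$v\in Z$, choose any neighbor $u$. Otherwise choose the next vertex $u$ on a shortest support path from
$v$ to $Z$. There are neighbors $a,b$ such that $v$ is in the convex hull of $a,b,u$, and we enter $vu$.
After $O(n)$ steps, the support digraph has out-degree two at every vertex.

If some vertex $v$ has in-degree at most one, counting loops, then (i) and (ii) of Lemma~\ref{le:final}
hold. Indeed, take for $e$ the reverse of the incoming edge if that comes from another vertex, and a
non-loop support edge of $v$ otherwise.

Suppose instead that all in-degrees are two. Then the digraph is Eulerian, so $Z$ contains all vertices
and any edge can be entered. If the entering edge replaces one with a different head in $M$, some in-degree
drops to one and we are in the previous situation. Assume that this does not happen, and choose a face
with a non-loop edge.

If its vertices are distinct in $M$, enter at each of them its two edges of the face. Each of the three
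then lies strictly between the other two, which is absurd. So the face is $(v,\gamma v,u)$, where $u$ is not
a copy of $v$. Enter the loop and $vu$ at $v$, and enter $uv$ at $u$. The two support edges into $v$ are now
the loop and $uv$, so (i) and (ii) hold.

If the anchor is now a vertex or a loop, Lemma~\ref{le:final} completes the proof. Otherwise it is a taut
cycle with at least two vertices. Open the configuration, and slide one vertex of the cycle along the
geodesic to the next one, dragging the vertices off the cycle. By Lemma~\ref{le:taut}, applied to $M$ and to
the contracted triangulation, this collapses an edge. \qed

\section{Morphing Triangulations with One or Two Vertices}\label{se:small}

Small triangulations can be handled with a number of steps that does not depend on the genus.

\begin{lemma}\label{le:one}
In a one-vertex triangulation, placing the vertex on the axis of any loop gives a drawing. Any two drawings
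are joined by $O(1)$ steps.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{le:taut}. Let $\Sigma$ be the union of the axes of the loops at one
copy $x$ of the vertex, together with the common perpendicular segments between disjoint axes. In the
interior of such a segment, $x$ is surrounded by the four ends of the two loops. So all points of $\Sigma$
give drawings, and any two are joined by $O(1)$ steps. It remains to reach $\Sigma$.

Send $x$ toward a generic ideal point. As in Lemma~\ref{le:pivot}, it cannot stay surrounded, so the angle at
some corner $i$ tends to $\pi$. Stop just before this happens. Now send $x$ in a generic direction forming
obtuse angles with both sides of $i$. By Lemma~\ref{le:drag}(b), an angle $\pi$ first appears at a corner
$j\neq i$. We claim that this second move meets $\Sigma$.

If the ends of some loop separate $i$ from $j$, the angle between them passes through $\pi$, and at that
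moment $x$ is on an axis. Otherwise, choose one loop in each of the two intervals into which $i$ and $j$ divide
the edge ends. Their four ends bound two wedges, one for each loop, an angle $\alpha$ containing $i$, and an
angle $\beta$ containing $j$. Unless $x$ meets an axis, the wedges stay smaller than $\pi$. We have
$\alpha>\beta$ at the start and $\alpha<\beta$ at the end. When $\alpha=\beta$, the bisectors of the wedges are
opposite, so $x$ is on the common perpendicular of the two axes. \qed
\end{proof}

\begin{lemma}\label{le:two}
Let $e\neq e'$ be non-loop edges of a two-vertex triangulation. There is a drawing from which each of them can be
collapsed in $O(1)$ steps.
\end{lemma}
\begin{proof}
Every face has a loop, so some vertex $x$ has one. Put $x$ on its axis, with its two ends as the support. At the
other vertex $v$, the edges $e,e'$ lead to distinct copies of $x$. Put $v$ at a generic point between these, with
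support $\{e,e'\}$. This is a configuration, and by (T3) Lemma~\ref{le:final} applies to both edges. \qed
\end{proof}

\section{From Pseudo-Morphs to Morphs}\label{se:lift}

Fix a triangulation $G$ with $n$ vertices and $m$ edges. Undoing the contractions one at a time could multiply the
number of steps at each level. We therefore undo them all at once.

A \emph{state} $(F,R,Q)$ consists of a spanning forest $F$ of $G$, a set $R$ of further edges, and a convex drawing
$Q$ of a map $M$. Here $M$ must be what is obtained from $F\cup R$ by contracting $F$ and discarding isolated
vertices. The \emph{skeleton} $H$ of the state is obtained from $F\cup R$ by repeatedly deleting vertices of degree
at most one. Suppressing the vertices of degree two in $H$ gives a map $N$. An edge of $N$ is \emph{short} if it
contains no edge of $R$. Contracting the short edges of $N$ gives $M$. We go from $N$ to $G$ first, and then from
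$M$ to $N$.

\subsection{Extending a Drawing of the Skeleton}

Each edge of $N$ is a path in $G$. Shortcut these paths until their lifts have no chords, and fix the resulting
subgraph $H^*$. It is another subdivision of $N$, isotopic to $H$. For a convex drawing $X$ of $N$, let $D(H,X)$ be
the set of drawings of $G$ in which $H^*$ is drawn as a subdivision of $X$.

\begin{lemma}\label{le:frame}
The set $D(H,X)$ is nonempty, and any two of its members are joined by $O(n)$ steps. If a step of convex drawings
joins $X$ to $X'$, then one step joins each member of $D(H,X)$ to a member of $D(H,X')$.
\end{lemma}
\begin{proof}
Write the subdivision vertices as fixed positive combinations of the ends of their edges, and drag the vertices
outside $H^*$ with positive weights. Sufficiently small weights always give a solution. By Lemma~\ref{le:taut} we
obtain drawings, and they depend linearly on $X$. This proves the first and last claims.

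Given two members, one step of the same kind makes them agree on $H^*$. We finish as Erickson and Lin~\cite{el} do
in the plane. In each face of $H^*$, use affine coordinates and convex weights, and exchange the old weights for the
new ones, one vertex at a time. A change at $y$ displaces all vertices of the face by non-negative multiples of one
vector. Along this segment, $y$ satisfies a convex combination of its old and new equations. So the segment is a
step, by Lemma~\ref{le:taut}. \qed
\end{proof}

\subsection{Expanding the Contracted Trees}

Let $x$ be a vertex of $M$, drawn at $q_x$. Let $d_1,\dots,d_k\in\R^3/\langle q_x\rangle$ be the classes of its
neighbors; these give the directions of its edges. Choose \emph{forces} $\lambda_i>0$ with $\sum\lambda_id_i=0$. To a
directed short edge in the tree of $x$, assign the sum of the $\lambda_id_i$ over the ends that lie beyond it. An
\emph{expansion} of $Q$ is a placement of $N$ in which every tree is drawn close to its point $q_x$, and every short
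edge has a direction close to that of its assigned vector.

Sufficiently close expansions are convex drawings, as the classical force polygon shows. Laid head to tail, the
vectors $\lambda_id_i$ form a strictly convex polygon. The short edges correspond to non-crossing diagonals, and the
vertices of the tree to the resulting cells. The edges at a vertex have the directions of the sides of its cell. So
the angles there are smaller than $\pi$, sum to $2\pi$, and are at least the corresponding angles of $Q$. Each face of
$Q$ merely has its corners cut off.

Two close expansions with the same forces are joined by one step. Indeed, if the vectors of each tree are scaled into
an affine plane, the short edges are interpolated linearly. One further step changes the forces, if we draw the short
edges as $\eps$ times their assigned vectors.

A drawing of $G$ \emph{represents} the state if it belongs to $D(H,X)$ for a sufficiently close expansion $X$. By
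Lemma~\ref{le:frame}, any two representatives are joined by $O(n)$ steps. The \emph{cost} of a change of state is the
number of steps needed to join representatives.

\begin{lemma}\label{le:rules}
Each of the following changes of state costs $O(m)$.
\begin{enumerate}
\item[(a)] Performing one step of convex drawings of $M$.
\item[(b)] Deleting edges from $R$, if what remains of $Q$ is a convex drawing of a map $M'$.
\item[(c)] Transferring a non-loop edge $e$ from $R$ to $F$, if $Q$ is a sufficiently close expansion of the new drawing.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) After a small perturbation, no two edges at a vertex are collinear throughout the step. Fix one edge at each vertex.
It is collinear with any other edge there at most three times, so there are $O(m)$ such moments in all. During a
sufficiently short interval around each of them, we keep the vectors of the short edges constant.

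On each remaining interval, every vertex $x$ is surrounded by a fixed triple of neighbors. Root its tree at the vertex
where the paths to these three ends diverge. Put $\mu_i=1$ on the triple, and $\mu_i=\delta$ on the other ends, with
$\delta$ small. Place the root at $q_x(t)$. Give each short edge, directed away from the root, the vector
$\eps\sum\mu_iq_i(t)$, summed over the neighbors $q_i(t)$ of $x$ that lie beyond it. This placement is linear in $t$.

At every time, the $\mu_i$ can be turned into forces by rescaling them on the three branches that contain the triple. This
changes the direction of no short edge. For small $\eps$ we therefore have a step consisting of close expansions.
Consecutive intervals are joined by $O(1)$ steps, and Lemma~\ref{le:frame} lifts all the steps to $G$.

(b) Let $H'\subseteq H$ be the new skeleton. Take forces $\lambda'$ for $M'$, extended by zero, and forces $\lambda$ for
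$M$. Consider the forces $\lambda'+\delta\lambda$. The directions of the short edges are smooth in $\delta$ up to
$\delta=0$. In the limit all angles remain positive, and the vertices of degree two in $H'$ become straight. An angle $\pi$
occurs only at such a vertex, when all its other edges point strictly to one side. That angle decreases at a positive rate
as $\delta$ increases.

Draw the short edges with length $\eps$ in their limit directions. Correct the positions by $O(\eps^2)$ so that the
vertices of degree two in $H'$ are exactly straight, and call the result $X_0$. On $H'$ it gives a close expansion $X'$ for
the new state. For $\eps\ll\delta\ll1$, let $X_t$ move linearly from $X_0$ to the expansion with forces
$\lambda'+\delta\lambda$ and short edges of length $\eps$. Each angle $\pi$ decreases at a rate
$c\delta+O(\delta^2+\eps)$ with $c>0$. So $X_t$ is convex for $t>0$.

Extend $X_0$ to a placement $P$ of $G$ by subdividing its edges and dragging the vertices outside $H$ with positive weights.
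We may assume that $P$ is regular. Indeed, a nontrivial cluster of edges of length zero contains at most one vertex of $H$.
It contains at least two non-glued vertices, because $\wt G$ has no cut vertex. So Lemma~\ref{le:perturb}, with $U=V(H)$,
splits it.

Give the vertices of $H$ weights supported on $H$. Now drive only $H^*$, and make all other weights positive. This exhibits
$P$ as a limit of members of $D(H,X_t)$ with $t\to0$. Driving only $(H')^*$ exhibits it as a limit of members of $D(H',X')$.
Lemmas~\ref{le:local} and~\ref{le:frame} complete the argument.

(c) The skeleton does not change. Extend the forces of the new state by giving $e$ its assigned vector. Up to a small
correction, these are forces for $Q$. With this choice, a sufficiently close expansion for the old state is also one for the
new state. \qed
\end{proof}

\begin{lemma}\label{le:contract}
Let the map $M$ of a state be a triangulation of minimum degree at least four. Suppose that a contractible edge $e$ can be
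collapsed from its drawing in $k\ge1$ steps. Then a state with forest $F\cup\{e\}$ and map $M/e$ can be reached at cost $O(km)$.
\end{lemma}
\begin{proof}
Let $uvl$ and $vur$ be the faces at $e=uv$. Delete $vl$ and $ur$. If these are the same edge of $M$, delete $ul$ and $vr$
instead. In the resulting map $M'$, contracting $e$ gives exactly $M/e$. Each of $u,v$ loses one edge end if it has no loop,
and at most three otherwise. By (T1), $M'$ has minimum degree at least three.

Let $Q'$ be the drawing of $M/e$ approached by the collapse. Its close expansions are convex drawings of $M'$. All their
vertices are surrounded, so they are also drawings of $M$. As the forces vary, the direction of $e$ ranges over an open set.
Hence, when $Q'$ is viewed as a weak drawing of $M$, its two degenerate faces can be opened to first order. By
Lemma~\ref{le:local}, we reach a close expansion of $Q'$ in $k+2$ steps. Now apply parts (a), (b), and (c) of
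Lemma~\ref{le:rules}, in this order. \qed
\end{proof}

\section{Morphing Drawings in $\mathbf{O(m^3)}$ Steps}\label{se:main}

\subsection{Triangulations}

We prove Theorem~\ref{th:tri}. For a spanning tree $T$ of $G$, a \emph{$T$-state} is a state whose forest is $T$ and whose map
is a one-vertex triangulation.

\subsubsection{Reaching a $T$-state.}
A drawing $P$ of $G$ represents the state $(\emptyset,E(G),P)$. While the map has more than one vertex, proceed as follows. If
it has a vertex of degree three, delete that vertex by Lemma~\ref{le:rules}(b). Otherwise apply Theorem~\ref{th:collapse} and
Lemma~\ref{le:contract}. At the end, extend the forest to a spanning tree $T$, which does not change the skeleton. The total
cost is $O(n^2m)$. The tree depends on $P$, so it remains to connect the states of different trees.

\subsubsection{Connecting two $T$-states.}
In a $T$-state, $R$ consists of one loop from each of the $6g-3$ homotopy classes of non-contractible loops of $G/T$. To replace
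a loop by a homotopic one, move the vertex to the axis of another loop, using Lemma~\ref{le:one}. The two ends of a loop are never
consecutive. So by (T1) the drawing stays convex when the first loop is deleted. Apply Lemma~\ref{le:rules}(b) forward and then
backward. Any two $T$-states are thus connected at cost $O(gm)$.

\subsubsection{Exchanging a tree edge.}
Let $T=F\cup\{e\}$ and $T'=F\cup\{e'\}$. In the two-vertex map $G/F$, repeatedly delete an edge of a face of length one or two,
until all faces are triangles. If $e$ and $e'$ are not homotopic, keep both. Call the result $M$.

Suppose that $\wt M$ is not simple. Then a cycle of length at most two encloses a vertex $v$. By (T3), the cycle consists of copies
of the other vertex $x$, and it encloses only copies of $v$. So $v$ has no loop and has degree at most two. In this case, and also
if $\wt M$ is simple and a vertex $v$ has degree three, the loops at the other vertex contain a one-vertex triangulation. It gives a
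$T$-state and a $T'$-state with the same representatives.

Otherwise $M$ is a triangulation of minimum degree at least four. If $e$ and $e'$ are not homotopic, Lemmas~\ref{le:two}
and~\ref{le:contract} connect a $T$-state to a $T'$-state at cost $O(m)$. If they are homotopic, we go through $F\cup\{e''\}$, where
$e''$ is a non-loop edge of $M$ homotopic to neither.

Any two spanning trees are connected by fewer than $n$ exchanges. The whole morph therefore has $O(n^2m+ngm)$ steps. Since
$m=3n+6g-6$, this proves Theorem~\ref{th:tri}. \qed

\subsection{General Maps}

We prove Theorem~\ref{th:general}. In both drawings, line every face with a thin collar of triangles, as follows. In each corner put
two new vertices close to its apex, on the trisectors of the angle. Join them to the apex and to each other. On each side of each edge
put a new vertex very close to its midpoint. Join it to the ends of the edge and to the two adjacent corner vertices.

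We obtain two drawings of one map $G^+$ with $O(m)$ edges. The faces of $\wt{G^+}$ are bounded by chordless cycles, and any two share at
most a vertex or an edge. So $\wt{G^+}$ is $3$-connected. Adding geodesic diagonals turns the two drawings into drawings of
triangulations $G_0$ and $G_1$. It suffices to find a placement $Q$ of $G^+$ in which every vertex is surrounded. Such a placement is a
drawing of both $G_0$ and $G_1$, and we can apply Theorem~\ref{th:tri} twice.

Give weight $1$ to the edges of $G^+$ and weight $\eps$ to the other edges of $G_0$, and minimize $\sum_ew_e\cosh(\text{length of }e)$.
The placements of $G^+$ with bounded edge lengths form a compact set. So minimizers exist, and a subsequence of them converges to a
placement $Q$ as $\eps\to0$. The minimizers are balanced, so they are drawings of $G_0$. The limit $Q$ is balanced in $G^+$.

We conclude with Tutte's argument~\cite{tutte}. Suppose that a vertex $y$ and all its neighbors in $\wt{G^+}$ lie on a line $\ell$. Take
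three internally disjoint paths in $\wt{G^+}$ from $y$ to a vertex off $\ell$. On each, take the first vertex that has a neighbor off
$\ell$. Being balanced, it has neighbors on both sides. In a drawing of a triangulation, the vertices in an open half-plane induce a
connected graph. Apply this to a drawing of $G_0$ close to $Q$ and to slightly smaller half-planes. It follows that the three neighbors on
either side of $\ell$ are connected in $\wt{G_0}$ within that side. This gives a $K_{3,3}$ minor in a planar graph, a contradiction. \qed

\section{Conclusions and Open Problems}\label{se:concl}

We have shown that isotopic geodesic drawings of a map on a closed orientable hyperbolic surface can be morphed with $O(m^3)$ geodesic
steps, whatever the metric and however degenerate the drawings are.

We do not know whether a linear number of steps suffices, as it does in the plane and on the torus. Our morph loses one linear factor by
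repeating the preparation of Section~\ref{se:collapse} for every contraction, and another in Lemma~\ref{le:rules}(a).

It is also open whether a bound in terms of $m$ alone survives if the vertices must move at constant hyperbolic speed. Such motions do
not preserve collinearity, on which our proof relies. Finally, we have bounded only the number of steps. The intermediate drawings come
very close to degenerate ones, and it would be valuable to control their resolution as well.

\end{document}
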